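\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\hBun}{\widehat{\on{Bun}}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Sph}{\on{Sph}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\SSu}{\on{SS}}
\newcommand{\gr}{\on{gr}}
\newcommand{\pr}{\on{pr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\qt}{\textup{quasi-temp}}
\newcommand{\mat}{\textup{max-anti-temp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbb{A}}
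\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\renewcommand{\subset}{\subseteq}

\title{Maximally Anti-Tempered D-modules and the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
F\ae rgeman proved that an automorphic D-module is maximally anti-tempered
exactly when its singular support consists of central Higgs fields. We give a
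short algebraic proof of this theorem which treats all reductive groups at once.
It combines derived Satake with an elementary statement about D-modules on
$\bP^1$-bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Geometric Langlands}

\subsubsection{}
Fix a smooth connected projective curve $X$ and a connected reductive group $G$,
both over an algebraically closed field $k$ of characteristic zero. Write
$D(\Bun_G)$ for the DG category of D-modules on the stack of $G$-bundles on $X$,
and $\check G$ for the dual group.

\subsubsection{}
In the formulation of Arinkin and Gaitsgory \cite{AG}, geometric Langlands
matches $D(\Bun_G)$ with ind-coherent sheaves with nilpotent singular support on
the stack of $\check G$-local systems. The latter category is filtered by the
nilpotent orbits of $\check G$. The corresponding filtration of $D(\Bun_G)$ can
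be defined directly, using Hecke functors at a point $x\in X$.

Allowing only the zero orbit gives the tempered D-modules. Allowing every orbit
but the regular one gives the \emph{quasi-tempered} D-modules of F\ae rgeman
\cite{F}. Their right orthogonal is the category $D(\Bun_G)^{\mat}$ of
\emph{maximally anti-tempered} D-modules. The definitions are recalled in
\S\ref{ss:temp}.

\subsection{Main result}

\subsubsection{}
Identify $\fg$ with $\fg^*$ by a nondegenerate invariant form $(\ ,\ )$. A
covector on $\Bun_G$ at $\cP$ is then a Higgs field
$\phi\in\Gamma(X,\fg_\cP\otimes\Omega^1_X)$. Call $\phi$ \emph{central} if it
takes values in the center $\fz(\fg)$. Let $D_{\fz(\fg)}(\Bun_G)$ be the full
subcategory of objects whose singular support consists of central Higgs fields.
Its objects need not be bounded, coherent or holonomic.

Our purpose is to give a simpler proof of the main theorem of \cite{F}.

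\begin{introthm}[F\ae rgeman]\label{t:A}
As full subcategories of $D(\Bun_G)$, we have
\[
D(\Bun_G)^{\mat}=D_{\fz(\fg)}(\Bun_G).
\]
\end{introthm}

\subsubsection{Earlier work}
The case of semisimple groups of rank one goes back to Beraldo \cite{Ber}. The
only general proof we know is that of \cite{F}, which is also the one quoted in
Suzuki's recent application \cite{Su}.

There, the inclusion $\subset$ starts from Beraldo's spectral description of the
dualizing sheaf of the affine Grassmannian, and uses Drinfeld--Simpson
uniformization \cite{DS}. The inclusion $\supset$ is first proved for simply
connected $G$. One shows that local systems on $\Bun_G$ have regular
singularities, descends to a subfield of $\mathbb C$, and applies the
Riemann--Hilbert correspondence and the simple connectivity of $\Bun_G$. Central
tori are then added using the Fourier--Mukai--Laumon transform over extensions of
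$k$. Both inclusions pass to general $G$ through isogenies, using the estimate of
Nadler and Yun \cite{NY} for the singular support of Hecke transforms.

The proof below needs none of these steps, and uses no result of \cite{F} beyond
the definitions. Its inputs are derived Satake, which those definitions already
require, the Bruhat decomposition, and textbook facts about D-modules.

\subsubsection{The argument}
Derived Satake shows that the quasi-tempered spherical category is generated by
the compact objects with no cohomology on the affine Grassmannian $\Gr$. After
this observation, the dual group does not appear again.

It follows that the kernel projecting onto maximally anti-tempered objects is
constant along the orbits of each unipotent loop $\exp(ct^ne)$. A maximally
anti-tempered $\cF$ inherits this property, and differentiating in $c$ shows that
the Higgs fields in its singular support are central.

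Conversely, let $\cF$ be a D-module in degree zero with central singular support.
At Iwahori level, it descends along the $\bP^1$-bundle attached to each simple
affine reflection. Hence its average over the neutral component of $\Gr$ is built
from one copy of $\cF[2\ell]$ for each Schubert cell of dimension $\ell$. A
spherical sheaf with no cohomology kills this average. Since there is only one
cell of dimension zero, an induction on cohomological degree shows that it kills
$\cF$.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes conventions and states the results we quote.
Section~\ref{s:mat} proves the inclusion $\subset$ of Theorem~\ref{t:A}, and
Section~\ref{s:proofs} proves the inclusion $\supset$.

\subsection{Acknowledgements}
The central role of the dualizing sheaf of $\Gr$ comes from \cite{Ber,F}.
Proposition~\ref{p:key} is a direct consequence of \cite{BF}, and may be viewed
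as a counterpart, for compact objects, of the generation statement in
\cite[\S3.1]{F}. The induction in \S\ref{ss:end} is in the spirit of Beraldo's
link between anti-temperedness and infinite connectivity \cite{Ber}.

Testing singular support against subgroups of the loop group is an established
method. It is used for anti-tempered objects by F\ae rgeman--Raskin \cite{FR} and
Taylor \cite{Ta}; see also \cite{NY,DF}. Finally, Proposition~\ref{p:P1} is an
algebraic analogue of a standard fact about microsupports
\cite[Prop.~5.4.5]{KS}. We claim no novelty for its statement, and prove it
because we need it for non-holonomic modules.

\section{Preliminaries}\label{s:prelim}

Here we collect the definitions and the standard results used below.

\subsection{Notation and conventions}

\subsubsection{}
Fix $x\in X(k)$ and a uniformizer $t$ at $x$. Put $O=k[[t]]$, $K=k((t))$ and
$\Gr=G(K)/G(O)$. Let $\hBun_G\to\Bun_G$ be the $G(O)$-torsor of trivializations
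on the formal disc at $x$. The group $G(K)$ acts on $\hBun_G$ on the right, by
regluing.

\subsubsection{}
All functors are derived unless applied explicitly to modules, $f_*$ is de Rham
pushforward, and $\Hom$ is the complex of maps. A \emph{holonomic} object on an
ind-scheme is a bounded holonomic complex supported on a subscheme of finite
type. \emph{Ind-holonomic} objects are those generated by holonomic ones under
colimits.

If $p$ is an affine line bundle, then $p^!=p^*[2]$ and
$p_*p^*\simeq\on{id}\simeq p_!p^!$. In particular,
\begin{equation}\label{eq:line}
p_*p^!\simeq[2].
\end{equation}

\subsection{Sheaves and singular support}

\subsubsection{}
For a smooth variety $S$ and $\cF\in D(S)$, let $\SSu(\cF)\subset T^*S$ be the
union of the characteristic varieties of all coherent submodules of all the
$H^n(\cF)$. If $f$ is smooth, then $f^!$ is t-exact up to shift, and
$\SSu(f^!\cF)$ is the image of $\SSu(\cF)$ under the codifferential of $f$. This
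extends the definition to smooth algebraic stacks.

The objects with singular support in a given closed conical subset are stable
under truncations, extensions and colimits. This applies to
$D_{\fz(\fg)}(\Bun_G)$, which we abbreviate to $D_\fz$.

\subsubsection{}\label{sss:facts}
We use three classical facts. The first two concern a coherent D-module $M$ on a
smooth variety.
\begin{enumerate}
\item[(D1)] The radical ideal of $\SSu(M)$ is closed under the Poisson bracket
\cite{Gab}.
\item[(D2)] Multiplicities along the components of $\SSu(M)$ are additive in
short exact sequences \cite[\S2.2]{HTT}. Thus, if $\theta$ is an injective
endomorphism of $M$, then $\SSu(M/\theta M)$ contains no component of $\SSu(M)$.
\item[(D3)] If $S$ is smooth and affine, then $S\times\bP^1$ is D-affine
\cite[Thm.~1.6.5]{HTT}. That is, global sections form an exact and faithful
functor on D-modules, and every D-module is generated by its global sections.
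\end{enumerate}

\subsubsection{Residues}\label{sss:res}
Let $\cP$ be a $k$-point of $\hBun_G$. An element $\xi\in\fg((t))$ gives, by
regluing, a tangent vector $v_\xi\in H^1(X,\fg_\cP)$ to $\Bun_G$. A Higgs field
$\phi$ on $\cP$ has an expansion in $\fg[[t]]\,dt$, and Serre duality reads
\[
\langle\phi,v_\xi\rangle=\pm\on{Res}_{t=0}(\phi,\xi).
\]
Now $\fz(\fg)$ is the orthogonal of $[\fg,\fg]$, which is spanned by nilpotent
elements. Also, a Higgs field that is central on the formal disc is central on
$X$. Hence:
\begin{equation}\label{eq:central}
\phi\text{ is central}\iff\langle\phi,v_{t^ne}\rangle=0\text{ for all }
n\in\mathbb Z\text{ and all nilpotent }e\in[\fg,\fg].
\end{equation}

\subsection{Temperedness}\label{ss:temp}

\subsubsection{}
Let $\Sph_G=D(G(O)\backslash\Gr)$, with convolution $\star$ and unit $\one$. We
use the same letter for an object of $\Sph_G$ and for its $!$-pullback to $\Gr$.

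The Hecke action on $D(\Bun_G)$ is pull-tensor-push through
$\hBun_G\times^{G(O)}\Gr$. Explicitly, let $f:S\to\Bun_G$ be a map from a scheme
of finite type, equipped with a lift $\hat f$ to $\hBun_G$. Define
$\tilde f:S\times\Gr\to\Bun_G$ by $\tilde f(y,g)=\hat f(y)g$. Then
\begin{equation}\label{eq:hecke}
f^!(\cS\star\cF)\simeq(\pr_S)_*\big(\pr_{\Gr}^!\cS\overset{!}{\otimes}
\tilde f^!\cF\big).
\end{equation}

\subsubsection{}
Put $A=\on{Sym}(\check\fg[-2])$, and let $\Sigma\subset\check\fg^*$ be the
Kostant slice. The map $\check G\times\Sigma\to\check\fg^*$ is smooth, and its
image is the regular locus \cite{Ko}. We quote derived Satake in the following
form.

\begin{thm}[{\cite[Thms.~4 and 5]{BF}, \cite[\S12]{AG}}]\label{t:sat}
There is a monoidal equivalence $\cS\mapsto M_\cS$ from the holonomic objects of
$\Sph_G$ to the $\check G$-equivariant perfect $A$-modules. Let
$\on{supp}(\cS)\subset\check\fg^*$ be the support of the
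$\on{Sym}(\check\fg)$-module $H^\bullet(M_\cS)$.
\begin{enumerate}
\item[(a)] The category $\Sph_G$ is compactly generated. Its compact objects are
the holonomic $\cS$ with $\on{supp}(\cS)$ contained in the nilpotent cone.
\item[(b)] For holonomic $\cS$, we have
$H^\bullet_{G(O)}(\Gr,\cS)\simeq H^\bullet(M_\cS)|_\Sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 4 of \cite{BF} states (b) functorially for the free modules
$V\otimes A$. Evaluating on maps from free modules gives a natural map from the
right side of (b) to the left side, for every $\cS$. Both sides are cohomological
functors, because $\check G\times\Sigma\to\check\fg^*$ is flat. So the map is an
isomorphism on all perfect modules.

The text of \cite{BF} treats semisimple groups. Like \cite{AG} and \cite{F}, we
use the reductive form of the theorem.
\end{rem}

\subsubsection{Quasi-temperedness}\label{sss:qt}
Let $\Sph_G^{\qt}$ be generated under colimits by the compact $\cS$ such that
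$\on{supp}(\cS)$ has no regular element. Under Koszul duality, this is the
category of ind-coherent sheaves with irregular nilpotent singular support used
in \cite[\S2.3]{F}; see \cite[\S\S9.2, 12.4]{AG}. The right adjoint to its
inclusion gives an exact triangle
\[
\one^{\qt}\longrightarrow\one\longrightarrow\cE,
\]
where $\one^{\qt}$ lies in $\Sph_G^{\qt}$ and $\cE$ is right orthogonal to
$\Sph_G^{\qt}$.

An object $\cF\in D(\Bun_G)$ is \emph{maximally anti-tempered} if
$\one^{\qt}\star\cF=0$, or equivalently if $\cF\to\cE\star\cF$ is an isomorphism.

\section{Maximally Anti-Tempered Objects}\label{s:mat}

In this section we describe $\Sph_G^{\qt}$ without the dual group, and deduce the
first inclusion.

\subsection{Key proposition}

Call an object $\cA$ of $D(\Gr)$ or $\Sph_G$ \emph{acyclic} if
$\Gamma_{\dR}(\Gr,\cA)=0$. As $\Gr$ is ind-proper, we may equally use cohomology
with compact supports.

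\begin{prop}\label{p:key}
The category $\Sph_G^{\qt}$ is the subcategory generated under colimits by the
acyclic compact objects of $\Sph_G$.
\end{prop}

\begin{proof}
Let $\cS$ be compact. Consider the spectral sequence
\[
H^i(BG)\otimes H^j_{\dR}(\Gr,\cS)\Longrightarrow H^{i+j}_{G(O)}(\Gr,\cS).
\]
The lowest nonzero $H^j_{\dR}(\Gr,\cS)$, if there is one, survives. So $\cS$ is
acyclic if and only if its equivariant cohomology vanishes. By
Theorem~\ref{t:sat}(b), this means that $\on{supp}(\cS)$ misses $\Sigma$. Since
$\on{supp}(\cS)$ is $\check G$-stable, it misses $\Sigma$ if and only if it has no
regular element.
\end{proof}

\begin{cor}\label{c:orth}
If $\cA\in D(\Gr)$ is holonomic and acyclic, then $\Hom_{D(\Gr)}(\cA,\cE)=0$.
\end{cor}

\begin{proof}
Let $\on{Av}_!\cA\in\Sph_G$ be the value on $\cA$ of the left adjoint to the
forgetful functor, which is defined because $\cA$ is holonomic. It is compact,
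since $\cA$ is compact and the forgetful functor is continuous.

Choose a Schubert subscheme supporting $\cA$, and a quotient $L=G(O/t^m)$ through
which $G(O)$ acts on it. The D-module underlying $\on{Av}_!\cA$ is
$\on{act}_!(\omega_L\boxtimes\cA)$, which is acyclic by the K\"unneth formula.
Thus $\on{Av}_!\cA\in\Sph_G^{\qt}$ by Proposition~\ref{p:key}, and
$\Hom(\cA,\cE)=\Hom(\on{Av}_!\cA,\cE)=0$.
\end{proof}

\subsection{Invariance under unipotent loops}

\begin{prop}\label{p:inv}
Let $u:\mathbb G_a\to G(K)$ be a homomorphism. Define
$a,p:\bA^1\times\Gr\to\Gr$ by $a(c,g)=u(-c)g$ and $p(c,g)=g$. Then
$a^!\cE\simeq p^!\cE$.
\end{prop}

\begin{proof}
Let $\cC$ be the cone of $p^*p_*a^!\cE\to a^!\cE$, so that $p_*\cC=0$. We claim
that $\cC=0$. By Theorem~\ref{t:sat}(a), $\cE$ is ind-holonomic, and hence so is
$\cC$. It therefore suffices to show that $\Hom(\cB,\cC)=0$ for every holonomic
$\cB$ on $\bA^1\times\Gr$.

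Form the triangle $\cB'\to\cB\to p^!p_!\cB$. We have $\Hom(p^!p_!\cB,\cC)=0$
because $p_*\cC=0$. As for $\cB'$, it is holonomic and $p_!\cB'=0$. This has two
consequences. First, $\Hom(\cB',p^*p_*a^!\cE)=0$. Second, $\cB'$ has no compactly
supported cohomology, so $a_!\cB'$ is acyclic, and Corollary~\ref{c:orth} gives
\[
\Hom(\cB',a^!\cE)=\Hom(a_!\cB',\cE)=0.
\]
Hence $\Hom(\cB',\cC)=0$, and the claim follows.

Thus $a^!\cE\simeq p^!\cN$ for some $\cN$. Restricting to $c=0$ gives
$\cN\simeq\cE$.
\end{proof}

\subsubsection{}
We can now prove the first half of Theorem~\ref{t:A}.

\begin{thm}\label{t:A1}
We have $D(\Bun_G)^{\mat}\subset D_\fz$.
\end{thm}

\begin{proof}
Suppose that $\cF\simeq\cE\star\cF$, and let $(\cP,\phi)\in\SSu(\cF)$. Choose a
smooth chart $f:S\to\Bun_G$ and a point $y_0\in S$ over $\cP$. After replacing
$S$ by an affine \'etale neighborhood of $y_0$, we may lift $f$ to
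$\hat f:S\to\hBun_G$.

Let $\xi=t^ne$ with $e\in[\fg,\fg]$ nilpotent, and put $u(c)=\exp(c\xi)$. Define
\[
f_u:\bA^1\times S\to\Bun_G,\qquad f_u(c,y)=\hat f(y)u(c).
\]
This map comes with a lift to $\hBun_G$, and
$\tilde f_u(c,y,g)=\tilde f(y,u(c)g)$. Apply \eqref{eq:hecke} to $f_u$ and make
the change of variables $g\mapsto u(-c)g$ on $\bA^1\times S\times\Gr$. Omitting
pullbacks along projections, we obtain
\[
f_u^!(\cE\star\cF)\simeq(\pr_{\bA^1\times S})_*\big(a^!\cE\overset{!}{\otimes}
\tilde f^!\cF\big)\simeq\omega_{\bA^1}\boxtimes f^!(\cE\star\cF).
\]
The second isomorphism is Proposition~\ref{p:inv} and base change. Hence
$f_u^!\cF\simeq\omega_{\bA^1}\boxtimes f^!\cF$, and every covector in
$\SSu(f_u^!\cF)$ vanishes on $\partial_c$.

The map $f_u$ is smooth near $\{0\}\times S$, since its restriction there is $f$.
So the pullback of $\phi$ to $(0,y_0)$ lies in $\SSu(f_u^!\cF)$. The differential
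of $f_u$ at this point sends $\partial_c$ to $v_\xi$, whence
$\langle\phi,v_\xi\rangle=0$. By \eqref{eq:central}, $\phi$ is central.
\end{proof}

\section{Proofs}\label{s:proofs}

It remains to show that $D_\fz\subset D(\Bun_G)^{\mat}$. We begin with a
statement that involves neither $G$ nor $X$.

\subsection{D-modules along the projective line}

In this subsection, $\Gamma$ denotes ordinary global sections, and $\fsl_2$ is
the Lie algebra of vector fields on $\bP^1$.

\begin{prop}\label{p:P1}
Let $S$ be a smooth affine variety, and let $M$ be a coherent D-module on
$S\times\bP^1$. Suppose that $\SSu(M)\subset T^*S\times\bP^1$, where
$\bP^1\subset T^*\bP^1$ is the zero section. Then
$M\simeq V\boxtimes\cO_{\bP^1}$, where $V=\Gamma(M)$.
\end{prop}

\begin{proof}
The space $V$ carries commuting actions of $\cD_S$ and $\fsl_2$. In Steps 1--3 we
assume that $M\neq0$, and show that $V^{\fsl_2}\neq0$.

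\emph{Step 1.} Let $z$ be an affine coordinate on $\bP^1$, and let $\zeta$ be the
symbol of $\partial_z$. The radical ideal of $\SSu(M)$ contains $\zeta$. By (D1)
it is stable under $\{\zeta,-\}=\pm\partial/\partial z$, so it is generated by
$\zeta$ and by functions on $T^*S$. Hence $\SSu(M)=Z\times\bP^1$ for a nonempty
closed subset $Z\subset T^*S$.

Choose a good filtration on $M$, and regard $\gr M$ as a coherent sheaf on
$T^*S\times T^*\bP^1$. Its support is proper over $T^*S$, so $\Gamma(\gr M)$ is a
finitely generated $\cO(T^*S)$-module supported on $Z$. For the induced
filtration on $V$ we have $\gr V\subset\Gamma(\gr M)$. Thus $V$ is coherent over
$\cD_S$, and $\SSu(V)\subset Z$.

\emph{Step 2.} Choose the coordinate $z$ so that none of the finitely many
associated points of $\gr M$ lies over $z=0$. Over the chart $z\neq\infty$,
multiplication by $z$ is then injective on $\gr M$. Hence it is injective on $M$,
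and $\gr(M/zM)=\gr M/z\gr M$. This sheaf has support $Z\times\{0\}$. So $M/zM$ is
a coherent $\cD_S$-module with $\SSu(M/zM)=Z$.

By (D3), $V$ generates $M$ over $\cD_{S\times\bP^1}$. It also generates $M$ over
$\cO_{S\times\bP^1}$, because $\cD_{S\times\bP^1}$ is globally generated as an
$\cO$-module. Therefore the $\cD_S$-linear map $V\to M/zM$ is surjective.

\emph{Step 3.} The vector field $\theta=z^2\partial_z\in\fsl_2$ is a
$\cD_S$-linear endomorphism of $V$, and its image maps to zero in $M/zM$. Hence
\[
Z=\SSu(M/zM)\subset\SSu(V/\theta V)\subset\SSu(V)\subset Z.
\]
By (D2), $\theta$ is not injective. Let $v\neq0$ lie in its kernel. Then
$\partial_zv=0$ on the chart $z\neq\infty$, where $z$ acts injectively. On the
chart $z\neq0$, the field $\theta$ generates the tangent sheaf of $\bP^1$. So $v$
is killed by every vector field on $\bP^1$, and $V^{\fsl_2}\neq0$.

\emph{Step 4.} Consider the map of D-modules
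$V^{\fsl_2}\boxtimes\cO_{\bP^1}\to M$. On global sections it is the inclusion
$V^{\fsl_2}\subset V$. By (D3) it is injective, and its cokernel $M'$ has
$\Gamma(M')=V/V^{\fsl_2}$. This quotient has no nonzero invariants, since
$\fsl_2=[\fsl_2,\fsl_2]$. But $M'$ satisfies the hypotheses of the proposition,
so $M'=0$ by Steps 1--3.
\end{proof}

\begin{cor}\label{c:P1}
Let $\rho:\cY\to\cY'$ be a $\bP^1$-bundle of smooth algebraic stacks, and let
$\cM\in D(\cY)^\heartsuit$. If every covector in $\SSu(\cM)$ vanishes on the
tangent lines to the fibers, then $\cM$ lies in the essential image of $\rho^!$.
\end{cor}

\begin{proof}
We show that the composition
$\cM\to\rho^!\rho_*\cM\to\rho^!\tau^{\geq1}\rho_*\cM$ is an isomorphism. This
assertion is smooth-local on $\cY'$ and compatible with filtered colimits. So we
may assume that $\cY=S\times\bP^1$ with $S$ affine, and that $\cM$ is coherent.
By Proposition~\ref{p:P1}, $\cM\simeq\rho^!V[-1]$ with $V\in D(S)^\heartsuit$.
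Then $\rho_*\cM\simeq V[1]\oplus V[-1]$, and the truncation map is the counit
$\rho_*\rho^!V[-1]\to V[-1]$. The composition is therefore the identity.
\end{proof}

\subsection{Averaging over the affine Grassmannian}

\subsubsection{}\label{sss:bruhat}
Let $\Gr^0$ be the neutral component of $\Gr$, and let $\omega^0\in\Sph_G$ be its
dualizing sheaf. The inclusion of the base point gives a map $\one\to\omega^0$.

Let $\bI\subset G(O)$ be the standard Iwahori subgroup. We recall the Bruhat
decomposition (see e.g. \cite[Ch.~7]{Ku}). The $\bI$-orbits $C_w$ on $\Gr^0$ are
indexed by the elements $w$ of the non-extended affine Weyl group that are of
minimal length in $wW$, where $W$ is the finite Weyl group. The boundary of $C_w$
consists of orbits of smaller length. A reduced expression $w=s_1\cdots s_\ell$
gives an isomorphism
\begin{equation}\label{eq:bruhat}
\bI s_1\bI\times^{\bI}\cdots\times^{\bI}\bI s_\ell\bI/\bI
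\xrightarrow{\ \sim\ }C_w.
\end{equation}

Each simple affine reflection $s$ has a parahoric
$\mathbf P_s=\bI\sqcup\bI s\bI$, with $\mathbf P_s/\bI\simeq\bP^1$. Put
$\cY=\hBun_G/\bI$. We have a smooth surjection and a $\bP^1$-bundle of smooth
algebraic stacks:
\[
\pi:\cY\to\Bun_G,\qquad\rho_s:\cY\to\hBun_G/\mathbf P_s.
\]

\begin{prop}\label{p:avg}
For $\cF\in D_\fz^\heartsuit$, the cone $\cF'$ of $\cF\to\omega^0\star\cF$ lies
in $D_\fz^{\leq-2}$.
\end{prop}

\begin{proof}
Put $\cM=\pi^!\cF$, which is a shift of an object of $D(\cY)^\heartsuit$.

\emph{Step 1.} The tangent line to a fiber of $\rho_s$ is
$\on{Lie}\mathbf P_s/\on{Lie}\bI$. It is spanned by an affine root vector $t^ne$,
which $d\pi$ sends to $v_{t^ne}$. The covectors in $\SSu(\cM)$ are pullbacks of
central Higgs fields, so they vanish on this line by \eqref{eq:central}. By
Corollary~\ref{c:P1}, $\cM$ lies in the essential image of $\rho_s^!$ for every
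$s$.

\emph{Step 2.} Let $w=s_1\cdots s_\ell$ be as in \S\ref{sss:bruhat}, and put
$\cH_w=\hBun_G\times^{\bI}C_w$. By \eqref{eq:bruhat}, $\cH_w$ classifies chains
$(y_0,\dots,y_\ell)$ in $\cY$ in which $y_{i-1}$ and $y_i$ are distinct points of
one fiber of $\rho_{s_i}$. Let $p_i:\cH_w\to\cY$ send a chain to $y_i$.

We have $\rho_{s_i}p_{i-1}\simeq\rho_{s_i}p_i$, so Step 1 gives
$p_{i-1}^!\cM\simeq p_i^!\cM$ for each $i$. Moreover, $p_0$ is a tower of $\ell$
affine line bundles. By \eqref{eq:line},
\[
(p_0)_*p_\ell^!\cM\simeq(p_0)_*p_0^!\cM\simeq\cM[2\ell].
\]

\emph{Step 3.} List the orbits $j_w:C_w\to\Gr^0$ in order of length. This gives
an exhaustive $\bI$-equivariant filtration of $\omega^0$, starting with $\one$,
whose graded pieces are the $(j_w)_*\omega_{C_w}$. By base change,
$\pi^!(\omega^0\star\cF)$ acquires an exhaustive filtration starting with $\cM$,
whose graded pieces are the objects computed in Step 2.

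Only the base point has length zero. So $\pi^!\cF'$ is a filtered colimit of
iterated extensions of objects $\pi^!\cF[2\ell]$ with $\ell\geq1$. Since $\pi$ is
smooth and surjective, $\cF'\in D_\fz^{\leq-2}$.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:end}

Together with Theorem~\ref{t:A1}, the following result completes the proof.

\begin{thm}\label{t:A2}
We have $D_\fz\subset D(\Bun_G)^{\mat}$.
\end{thm}

\begin{proof}
Let $\cS\in\Sph_G$ be compact and acyclic. By Proposition~\ref{p:key},
$\one^{\qt}$ is generated under colimits by such objects. So it suffices to show
that $\cS\star D_\fz=0$.

\emph{Step 1.} We have $\cS\star\omega^0=0$. Indeed, the first projection and the
multiplication identify $G(K)\times^{G(O)}\Gr$ with $\Gr\times\Gr$. Hence the
D-module underlying $\cS\star\omega_{\Gr}$ is
$\Gamma_{\dR}(\Gr,\cS)\otimes\omega_{\Gr}=0$, and $\omega^0$ is a direct summand
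of $\omega_{\Gr}$.

\emph{Step 2.} There is an integer $d$ such that
\begin{equation}\tag{$*_d$}
\cS\star D_\fz^{\leq0}\subset D(\Bun_G)^{\leq d}.
\end{equation}
Indeed, $\cS$ is holonomic, and the $G(O)$-orbits on $\Gr$ have connected
stabilizers. So $\cS$ is a finite iterated extension of shifts of $*$-extended
dualizing sheaves of orbits. Each of these acts by pull-push along a
correspondence whose legs are smooth and schematic of fixed relative dimension.
Such a functor has finite cohomological amplitude.

\emph{Step 3.} We show that $(*_d)$ implies $(*_{d-1})$. Let
$\cG\in D_\fz^{\leq0}$, put $\cF=H^0(\cG)$, and let $\cF'\in D_\fz^{\leq-2}$ be
as in Proposition~\ref{p:avg}. By Step 1 and $(*_d)$,
\[
\cS\star\cF\simeq\cS\star\cF'[-1]\in D(\Bun_G)^{\leq d-1}.
\]
Also by $(*_d)$, we have $\cS\star\tau^{\leq-1}\cG\in D(\Bun_G)^{\leq d-1}$.
Hence $\cS\star\cG\in D(\Bun_G)^{\leq d-1}$.

Thus $(*_d)$ holds for all $d$. An object of $D(\Bun_G)$ with no cohomology
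sheaves is zero, so $\cS\star D_\fz^{\leq0}=0$. Finally, every $\cG\in D_\fz$ is
the colimit of its truncations $\tau^{\leq n}\cG$, and $\cS\star-$ commutes with
colimits.
\end{proof}

\end{document}
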